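\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\E{\mathrm{E}}
\def\im{\mathop{\mathrm{Im}}}
\def\Der{\mathrm{Der}}
\def\Inn{\mathrm{Inn}}
\def\Out{\mathrm{Out}}
\def\Prim{\mathrm{Prim}}
\def\Orc{\mathrm{Orc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Derivations and isotropic fields]{A classification of derivations in the image of the Haagerup tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary $C^*$-algebra $A$ we classify, modulo inner derivations, the derivations in the image of the canonical contraction $\theta_A$ on $A\otimes_hA$, as well as the elementary derivations. They correspond to fields of isotropic convex sets over the primitive spectrum, in $\ell^2$ in the first case and in the spaces $\C^d$ in the second. This gives necessary and sufficient conditions for all such derivations to be inner. We also settle a conjecture and three questions of Gogi\'c. Examples show that the two conditions differ from each other, and from the innerness of all derivations in the closure of the elementary operators.
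\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $C^*$-algebra. Each element $t=\sum_k a_k\otimes b_k$ of the Haagerup tensor product $A\otimes_hA$ defines a completely bounded map on $A$ by
$$\theta_A(t)(x):=\sum_k a_kxb_k .$$
The finite sums give the space $\E(A)$ of elementary operators. Write $\Der(A)$ for the space of derivations on $A$, and $\Inn(A)$ for the space of those implemented by elements of $A$.

In \cite{Gog1} Gogi\'c posed the problem of deciding when
\begin{equation}\label{prop}
\Der(A)\cap\im\theta_A\subseteq\Inn(A).
\end{equation}
He proved \eqref{prop} for prime $C^*$-algebras and for quasicentral $C^*$-algebras with Hausdorff primitive spectrum. He conjectured it for quasicentral $C^*$-algebras whose Glimm ideals are all primal, and showed by an example that it can fail in general. Later he proved that if $A$ is unital and all its Glimm ideals are prime, then even the derivations in the cb-norm closure of $\E(A)$ are inner \cite[Theorem 1.5]{Gog2}; see also the discussion in \cite{Gog3}.

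Here we solve the problem for every $C^*$-algebra, both for $\im\theta_A$ and for $\E(A)$. Let $X$ be the primitive spectrum of $A$, or of its unitization if $A$ has no unit. Give $\ell^2$ its symplectic form $\omega$, the imaginary part of the inner product. An \emph{isotropic field} over $X$ is a lower semicontinuous family of closed convex isotropic sets $W_P$ $(P\in X)$ inside a compact subset of $\ell^2$. It is \emph{exact} if $\omega(\xi,\eta)=f(P,\xi)-f(P,\eta)$ for $\xi,\eta\in W_P$, with $f$ jointly continuous. We prove that \eqref{prop} holds if and only if every isotropic field over $X$ is exact, and that all elementary derivations are inner if and only if every finite-dimensional isotropic field is exact.

Section 3 contains two tools, a comparison lemma for tensors and a selection lemma. In Section 4 we combine them with Grothendieck's inequality to show that every $*$-derivation in $\im\theta_A$ has the form
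$$x\mapsto\frac12\sum_k(v_kxv_k^*-v_k^*xv_k),\qquad v_k\in A,\quad \sum_k\|v_k\|^2<\infty .$$

In Section 5 we prove the main result, Theorem \ref{class}. It identifies these derivations, modulo inner ones, with isotropic fields modulo exact ones.

In Section 6 we show that \eqref{prop} holds if and only if Somerset's connecting order is finite and no isotropic field encloses symplectic area along a cycle of inseparable points. The conjecture follows, with $3$-primal in place of primal. We also remove quasicentrality from the theorem on Hausdorff spectra, as was asked in \cite[Question 5.7]{Gog1}.

In Section 7 we give two examples. The first has infinite connecting order and outer derivations in $\im\theta_A$, but no outer elementary derivation. The second satisfies \eqref{prop} but has an outer derivation in the cb-norm closure of $\E(A)$. Thus \eqref{prop} cannot be decided by passing to the closure.

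\section{Notation and Preliminaries}

Ideals are closed and two-sided, and $A_h$ is the self-adjoint part of $A$. We put $A^1:=A$ if $A$ is unital. Otherwise $A^1$ is the minimal unitization, and $\Prim(A)$ is an open subset of $\Prim(A^1)$ whose complement is one point $\infty$.

We write $\delta_a(x):=ax-xa$ and identify a derivation on $A$ with its extension to $A^1$, so that $\Inn(A)=\Inn(A^1)$. If $\theta_A(t)$ is a derivation, its extension is $\theta_{A^1}(t)$ \cite[Remark 5.5]{Gog1}. The isometric involution $T^*(x):=T(x^*)^*$ preserves $\Der(A)$, $\Inn(A)$, $\E(A)$ and $\im\theta_A$. Hence it is enough to study \emph{$*$-derivations}, that is, derivations with $\delta^*=\delta$.

A pair $(a,b)$ of sequences in $A$ is \emph{admissible} if $\sum a_ka_k^*$ and $\sum b_k^*b_k$ converge in norm. The elements of $A\otimes_hA$ are precisely the sums $\sum a_k\otimes b_k$ of admissible pairs \cite[1.5.6]{BL}.

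Finitely many points of $\Prim(A)$ are \emph{inseparable} if any neighbourhoods of them have a common point. We write $P\sim Q$ if $P$ and $Q$ are inseparable. This makes $\Prim(A)$ a graph, and the \emph{connecting order} $\Orc(A)\geq1$ is finite precisely when the finite distances in this graph are bounded, in which case it bounds them. A \emph{Glimm ideal} is the intersection of a class of primitive ideals for the relation of not being separated by $C_b(\Prim(A))$. An ideal is \emph{$n$-primal} if it contains one of any $n$ ideals with zero product, and \emph{primal} if it is $n$-primal for all $n$. Any $n$ primitive ideals containing a given $n$-primal ideal are inseparable. The algebra $A$ is \emph{quasicentral} if its centre $Z(A)$ lies in no primitive ideal.

We shall use the following known results.
\begin{itemize}
\item[(K1)] If $A$ is prime, then $\theta_A$ is isometric (Mathieu, see \cite[5.4.11]{AM}) and \eqref{prop} holds \cite[Theorem 4.3]{Gog1}.
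\item[(K2)] The functionals $\varphi\otimes\psi$, with $\varphi,\psi$ states, separate the points of $A\otimes_hA$. This is immediate from \cite[Lemma 4.2]{Gog1}.
\item[(K3)] If $A$ is unital and primitive and $h\in A_h$, then $\|\delta_h\|$ is the diameter of the spectrum of $h$ (Stampfli, see \cite[4.1.17]{AM}).
\item[(K4)] If $A$ is unital, then $\Inn(A)$ is norm closed if and only if $\Orc(A)<\infty$ \cite[4.6]{Som}.
\item[(K5)] For ideals $I$ and $J$ we have $(I+J)_+=I_++J_+$ \cite[1.5.9]{Ped}.
\item[(K6)] (Grothendieck's inequality, see \cite{Pis}.) There is a constant $K_G$ such that, for every compact Hausdorff space $K$, the projective tensor norm of a finite sum $\sum\alpha_k\otimes\gamma_k$ in $C(K)\otimes C(K)$ is at most $K_G\|\sum|\alpha_k|^2\|^{1/2}\|\sum|\gamma_k|^2\|^{1/2}$.
\end{itemize}

A scalar function $c$ of two variables is \emph{additive} on a non-empty set $L$ if
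$$c(\xi,\eta)+c(\eta,\zeta)=c(\xi,\zeta)\quad\text{for all }\xi,\eta,\zeta\in L.$$
Equivalently, $c(\xi,\eta)=c(\xi,\zeta)-c(\eta,\zeta)$ on $L\times L$ for one, or for each, $\zeta\in L$. In particular $c$ is then antisymmetric on $L$.

A map $P\mapsto F_P$ from a topological space to the non-empty subsets of a topological space $K$ is \emph{lower semicontinuous} if $\{P: F_P\cap O\neq\emptyset\}$ is open for each open $O\subseteq K$. In that case, if $P_\alpha\to P$ and $\xi\in F_P$, then after passing to a subnet there are $\xi_\alpha\in F_{P_\alpha}$ with $\xi_\alpha\to\xi$.

Suppose that $A$ is unital. Let $S(A)$ be its state space with the weak$^*$ topology, and let $S_P$ be the set of states which vanish on $P\in\Prim(A)$. \emph{The map $P\mapsto S_P$ is lower semicontinuous.} Indeed, an open set which meets $S_P$ contains a convex combination of pure states whose GNS representations have kernel $P$ \cite[3.4.1]{Dix}, and the natural map from the pure states to $\Prim(A)$ is open \cite[4.3.3]{Ped}. We denote by $\Sigma$ the closure of $\bigcup_PS_P$ in $S(A)$.

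\section{Symbols and selections}

In this section $A$ is unital. The \emph{symbol} of $t\in A\otimes_hA$ is the function $\hat t(\varphi,\psi):=(\varphi\otimes\psi)(t)$ on $S(A)\times S(A)$.

\begin{lemma}\label{symbol}
Let $t\in A\otimes_hA$.
\begin{itemize}
\item[(i)] Let $P\in\Prim(A)$ and $p,q\in A$. Then $\theta_A(t)(x)\equiv px-xq \pmod P$ for all $x\in A$ if and only if $\hat t(\varphi,\psi)=\varphi(p)-\psi(q)$ for all $\varphi,\psi\in S_P$.
\item[(ii)] $\theta_A(t)$ is a derivation if and only if $\hat t$ is additive on every $S_P$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). By (K1) and (K2), each of the two conditions says that $t-p\otimes1+1\otimes q$ has zero image in $A/P\otimes_hA/P$.

(ii). If $\theta_A(t)$ is a derivation, then by (K1) it induces an inner derivation on $A/P$, and (i) shows that $\hat t$ is additive on $S_P$. Conversely, suppose that $\hat t$ is additive on $S_P$. Choose $\chi\in S_P$ and put $p:=(\mathrm{id}\otimes\chi)(t)$. Then $\hat t(\varphi,\psi)=\varphi(p)-\psi(p)$ on $S_P$, so the Leibniz rule holds modulo $P$. The primitive ideals have zero intersection.
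\end{proof}

For a sequence $a$ in $A$ and a state $\varphi$ we write $\varphi(a):=(\varphi(a_k))_k$. Since $|\varphi(x)|^2$ is at most both $\varphi(xx^*)$ and $\varphi(x^*x)$, an admissible pair $(a,b)$ gives an affine map
$$\kappa_{a,b}:S(A)\to\ell^2\oplus\ell^2,\qquad \kappa_{a,b}(\varphi):=(\varphi(a),\varphi(b)),$$
which is continuous for the norm topology of $\ell^2\oplus\ell^2$. Put
$$\beta\big((\xi,\eta),(\xi',\eta')\big):=\sum_k\xi_k\eta'_k.$$
The symbol of $\sum a_k\otimes b_k$ is then $\beta(\kappa_{a,b}(\varphi),\kappa_{a,b}(\psi))$.

\begin{lemma}\label{compare}
Let $(a,b)$ and $(a',b')$ be admissible pairs such that $\beta$ is additive on $\kappa_{a,b}(S_P)\cup\kappa_{a',b'}(S_P)$ for every $P\in\Prim(A)$. Then
$$\theta_A\Big(\sum a_k\otimes b_k\Big)-\theta_A\Big(\sum a'_k\otimes b'_k\Big)=\delta_d,\qquad\text{where } d:=\sum a_kb_k'.$$
\end{lemma}

\begin{proof}
Fix $P$ and a point $(\xi,\eta)$ of the union, and put $p:=\sum\eta_ka_k$ and $q:=\sum\eta_ka'_k$. By additivity, the tensors $\sum a_k\otimes b_k$, $\sum a'_k\otimes b'_k$ and $\sum a_k\otimes b_k'$ have on $S_P\times S_P$ the symbols
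$$\varphi(p)-\psi(p),\qquad\varphi(q)-\psi(q),\qquad\varphi(p)-\psi(q).$$
By Lemma \ref{symbol}, they act modulo $P$ as $\delta_p$, as $\delta_q$ and as $x\mapsto px-xq$. Evaluating the third map at $1$ gives $d\equiv p-q$. So the required identity holds modulo every $P$.
\end{proof}

The next lemma is an analogue of Michael's selection theorem \cite{Mic} in which $A$ plays the role of the continuous functions on $\Prim(A)$. For related selection results for completely positive maps, see Harnisch and Kirchberg \cite{HK} and Gabe \cite[Section 4]{Gabe}.

\begin{lemma}\label{select}
Let $K\subseteq\ell^2$ be compact, with coordinate functions $z_k\in C(K)$. Let $P\mapsto K_P$ be a lower semicontinuous map from $\Prim(A)$ to the non-empty closed convex subsets of $K$. There is a unital positive map $\Psi:C(K)\to A$ such that, for $v_k:=\Psi(z_k)$, the series $\sum v_k^*v_k$ and $\sum v_kv_k^*$ converge in norm and
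$$\varphi(v)\in K_P\quad\text{for all } P\in\Prim(A)\text{ and }\varphi\in S_P.$$
\end{lemma}

\begin{proof}
For each $n$ fix a finite open cover $\mathcal O_n$ of $K$ by sets of diameter at most $2^{-n}$. A \emph{word} of length $n$ is a tuple $s=(O_1,\dots,O_n)$, with $O_j\in\mathcal O_j$, for which $O_s:=O_1\cap\dots\cap O_n$ is non-empty. For the empty word let $O_\emptyset:=K$. Choose $x_s\in O_s$, and let $I_s$ be the ideal which corresponds to the open set $\{P:K_P\cap O_s\neq\emptyset\}$.

Then $I_\emptyset=A$, and $I_s=\sum_{s'}I_{s'}$, where $s'$ runs over the extensions of $s$ by one letter. By (K5) we can choose inductively $e_s\in(I_s)_+$ with $e_\emptyset=1$ and $e_s=\sum_{s'}e_{s'}$. Define unital positive maps by
$$\Psi_n(g):=\sum_{|s|=n}g(x_s)e_s\qquad(g\in C(K)).$$
For scalars $\lambda_s$ we have $\|\sum_{|s|=m}\lambda_se_s\|\leq\max|\lambda_s|$. Hence, for $m\geq n\geq1$,
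$$\|\Psi_m(g)-\Psi_n(g)\|\leq\sup\{|g(x)-g(y)|:\ \|x-y\|\leq2^{-n}\},$$
and $\Psi_n$ converges pointwise to a unital positive map $\Psi$.

Let $\varphi\in S_P$. If $K_P\cap O_s=\emptyset$, then $e_s\in I_s\subseteq P$. So the probability measure $\varphi\circ\Psi_n$ is supported within distance $2^{-n}$ of $K_P$, and $\varphi\circ\Psi$ is supported in $K_P$. Its barycentre $\varphi(v)$ therefore lies in $K_P$. Finally, $\sum|z_k|^2$ converges uniformly on the compact set $K$, and both $v_k^*v_k$ and $v_kv_k^*$ are dominated by $\Psi(|z_k|^2)$, by the Kadison--Schwarz inequality.
\end{proof}

\section{A normal form for derivations in $\im\theta_A$}

Let $A$ be any $C^*$-algebra. We call a sequence $v$ in $A$ \emph{square summable} if $\sum v_k^*v_k$ and $\sum v_kv_k^*$ converge in norm, and \emph{finite} if only finitely many terms are non-zero. For square summable $v$ we define a $*$-preserving map $\Delta_v\in\im\theta_A$ by
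$$\Delta_v(x):=\frac12\sum_k(v_kxv_k^*-v_k^*xv_k).$$
It comes from the admissible pair $a=\frac12(v_1,-v_1^*,v_2,-v_2^*,\dots)$, $b=(v_1^*,v_1,v_2^*,v_2,\dots)$. Put
$$\omega(\xi,\eta):=\im\sum_k\xi_k\bar\eta_k\qquad(\xi,\eta\in\ell^2).$$
If $(a',b')$ is the pair which belongs to a second such sequence $w$, then
\begin{equation}\label{omega}
\beta(\kappa_{a,b}(\varphi),\kappa_{a',b'}(\psi))=i\,\omega(\varphi(v),\psi(w))\qquad(\varphi,\psi\in S(A^1)).
\end{equation}
In particular the tensor which defines $\Delta_v$ has the symbol $i\omega(\varphi(v),\psi(v))$.

We begin with the inner derivations.

\begin{proposition}\label{inner}
For $h\in A_h$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\delta_h\in\im\theta_A$;
\item[(ii)] for each $\varepsilon>0$ there is a positive contraction $e\in A$ such that $1-e\in P$ for all $P\in\Prim(A^1)$ with $\|h+P\|\geq\varepsilon$;
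\item[(iii)] $\delta_h(x)=\sum(h_kxe_k-e_kxh_k)$ for some $h_k,e_k\in A_h$ with $\sum\|h_k\|\|e_k\|<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\delta_h=\theta_{A^1}(t)$ with $t\in A\otimes_hA$, and let $(u_\lambda)$ be an approximate unit of $A$. Approximating $t$ by finite sums, we see that
$$hx(1-u_\lambda)=\theta_{A^1}(t)(x)(1-u_\lambda)+xh(1-u_\lambda)$$
tends to zero uniformly on the unit ball of $A^1$. By (K1), applied to the primitive quotients, $\sup_P\|h+P\|\,\|1-u_\lambda+P\|\to0$. Choose $\lambda$ for which this supremum is at most $\varepsilon/2$, and put $e:=\min(2u_\lambda,1)$.

(ii)$\Rightarrow$(iii). Write $h=\sum h_k$, where $\sum\|h_k\|<\infty$ and $h_k=g_k(h)$ for a continuous real function $g_k$ which vanishes on an interval $[-\varepsilon_k,\varepsilon_k]$ with $\varepsilon_k>0$. Take $e_k$ as in (ii) for $\varepsilon_k$. Every $P$ contains $h_k$ or $1-e_k$, so $h_kx=h_kxe_k$ and $xh_k=e_kxh_k$ for all $x$.

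(iii)$\Rightarrow$(i). This is clear.
\end{proof}

\begin{remark}
It was asked in \cite[Question 3.4]{Gog1} whether $\Inn(A)\subseteq\im\theta_A$ forces $A$ to be quasicentral. It does not. Let $A$ consist of the continuous functions $a:[1,\infty)\to\mathrm M_2(\C)$ which vanish at infinity and satisfy $a(n)=\mathrm{diag}(\lambda_n(a),\lambda_{n+1}(a))$ for $n\in\N$. This is an ideal of the algebra in \cite[Example 6.1]{Gog1}. A central element is scalar valued, so all its $\lambda_n$ are equal, and hence zero. Thus $Z(A)\subseteq\ker\lambda_1$. But $A$ contains positive contractions equal to $1$ on any prescribed bounded interval, so (ii) holds for every $h$.
\end{remark}

\begin{theorem}\label{normal}
Let $A$ be a $C^*$-algebra and $\delta$ a $*$-derivation on $A$. Then $\delta\in\im\theta_A$ if and only if $\delta=\Delta_v$ for a sequence $v$ in $A$ with $\sum\|v_k\|^2<\infty$. Moreover, $\delta\in\E(A)$ if and only if $v$ can be chosen finite.
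\end{theorem}

\begin{proof}
Only the necessity needs proof. Suppose first that $\delta=\theta_A(t)$, where $t$ is an absolutely convergent series of elementary tensors. Write $t=t_1+it_2$, where $t_1$ and $t_2=\sum a_k\otimes b_k$ are such series with entries in $A_h$. We may assume that $\|a_k\|=\|b_k\|$. For $P\in\Prim(A^1)$, the $*$-derivation induced on $A^1/P$ is inner, so it is implemented by a skew-adjoint element. By Lemma \ref{symbol}, $\hat t$ is purely imaginary and antisymmetric on $S_P$. Since $\hat t_1$ and $\hat t_2$ are real, $t$ has the same symbol on $S_P$ as $\frac i2\sum(a_k\otimes b_k-b_k\otimes a_k)$. Using Lemma \ref{symbol} (i) again, we get
$$\delta(x)=\frac i2\sum_k(a_kxb_k-b_kxa_k)=\Delta_v(x),\qquad v_k:=\frac{b_k+ia_k}{\sqrt2}.$$
Here $\sum\|v_k\|^2<\infty$, and $v$ is finite if $t$ is a finite sum.

Now let $\delta=\theta_A(\sum a_k\otimes b_k)$ for an arbitrary admissible pair $(a,b)$ in $A$. We apply Lemma \ref{select} to $A^1$, with $\ell^2\oplus\ell^2$ in place of $\ell^2$ and
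$$K:=\kappa_{a,b}(S(A^1)),\qquad K_P:=\kappa_{a,b}(S_P).$$
Let $\alpha_k,\gamma_k\in C(K)$ be the coordinate functions of the two summands, and put $a_k':=\Psi(\alpha_k)$ and $b_k':=\Psi(\gamma_k)$. Then $(a',b')$ is admissible and $\kappa_{a',b'}(S_P)\subseteq K_P$. If $A$ is non-unital, then $K_\infty=\{0\}$, so in every case $a_k',b_k'\in A$. By Lemma \ref{symbol} (ii), $\beta$ is additive on $K_P$. Lemma \ref{compare} gives
$$\delta=\theta_A\Big(\sum a_k'\otimes b_k'\Big)+\delta_d\quad\text{with } d\in A.$$

The series $\sum|\alpha_k|^2$ and $\sum|\gamma_k|^2$ converge uniformly, so by (K6) the series $\sum\alpha_k\otimes\gamma_k$ converges in the projective norm. Hence $\sum a_k'\otimes b_k'$ converges in the projective tensor square of $A^1$. It also converges in that of $A$, because $A$ is a complemented subspace of $A^1$. It can therefore be rewritten as an absolutely convergent series of elementary tensors over $A$.

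Finally $\delta_d\in\im\theta_A$, and hence $\delta_{d^*}=-\delta_d^*\in\im\theta_A$. By Proposition \ref{inner}, applied to the real and imaginary parts of $d$, the derivation $\delta_d$ is also given by an absolutely convergent series. So the first part of the proof applies to $\delta$.
\end{proof}

Let $\Out_\theta(A)$ be the real vector space of $*$-derivations in $\im\theta_A$, modulo those which are inner. Let $\Out_\E(A)$ be the subspace formed by the classes of elementary $*$-derivations. Thus \eqref{prop} means that $\Out_\theta(A)=0$.

\begin{corollary}\label{unitize}
The natural maps $\Out_\theta(A)\to\Out_\theta(A^1)$ and $\Out_\E(A)\to\Out_\E(A^1)$ are isomorphisms.
\end{corollary}

\begin{proof}
They are injective because $\Inn(A)=\Inn(A^1)$. Let $A$ be non-unital, and let $\Delta_v$ be a derivation on $A^1$ as in Theorem \ref{normal}. Write $v_k=w_k+\lambda_k1$ with $w_k\in A$, so that $|\lambda_k|\leq\|v_k\|$. Then $\Delta_v=\Delta_w+\delta_d$, where $d=\frac12\sum(\bar\lambda_kw_k-\lambda_kw_k^*)\in A$. If $v$ is finite, so is $w$.
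\end{proof}

The following proof uses the Fourier series behind the Riesz--Boas interpolation formula (see \cite[Chapter 11]{Boas}, and \cite{Pes} for one-parameter groups of operators).

\begin{proposition}\label{closure}
If $A$ is unital, then the norm closure of $\Inn(A)$ is contained in $\im\theta_A$. Consequently, if $\Orc(A)=\infty$, then $\im\theta_A$ contains an outer derivation.
\end{proposition}

\begin{proof}
Let $h\in A_h$ and $r:=\|\delta_h\|>0$. For $|s|\leq r$ we have
\begin{equation}\label{wave}
s=\sum_{k\geq0}c_k\sin(\tau_ks),\qquad c_k:=\frac{8r}{\pi^2(2k+1)^2},\quad\tau_k:=\frac{(-1)^k(2k+1)\pi}{2r},
\end{equation}
and $\sum c_k=r$. Put $v_k:=c_k^{1/2}\exp(i\tau_kh)$. By (K3), the spectrum of $h+P$ has diameter at most $r$. For $\varphi,\psi\in S_P$, take $s=s_1-s_2$ in \eqref{wave} and integrate against the spectral measures of $h$ in the states $\varphi$ and $\psi$. This gives $\varphi(h)-\psi(h)=\omega(\varphi(v),\psi(v))$. By Lemma \ref{symbol}, $\delta_{ih}=\Delta_v$, and $\sum\|v_k\|^2=\|\delta_{ih}\|$.

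A $*$-derivation in the closure of $\Inn(A)$ is an absolutely convergent series of such derivations $\delta_{ih}$. Merging the corresponding sequences $v$ shows that it lies in $\im\theta_A$. The last assertion follows from (K4).
\end{proof}

\section{Derivations in $\im\theta_A$ and isotropic fields}

The form $\omega$ is additive on a set $L\subseteq\ell^2$ exactly when $\omega(\xi-\zeta,\eta-\zeta)=0$ for all $\xi,\eta,\zeta\in L$. We then call $L$ \emph{isotropic}.

\begin{definition}
Let $X$ be a compact space, not necessarily Hausdorff. An \emph{isotropic field} over $X$ is a lower semicontinuous map $W:P\mapsto W_P$ from $X$ to the non-empty closed convex isotropic subsets of $\ell^2$, such that $\bigcup_PW_P$ is relatively compact in norm. It is \emph{finite-dimensional} if there is $d$ such that every $W_P$ lies in the coordinate subspace $\C^d$.

A \emph{primitive} of $W$ is a continuous real function $f$ on the subspace $\{(P,\xi):\xi\in W_P\}$ of $X\times\ell^2$ such that
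$$f(P,\xi)-f(P,\eta)=\omega(\xi,\eta)\quad\text{for all }P\in X\text{ and }\xi,\eta\in W_P.$$
We say that $W$ is \emph{exact} if it has a primitive.
\end{definition}

The \emph{sum} of two fields is given by $(W\oplus W')_P:=W_P\times W_P'$, where $\ell^2\oplus\ell^2$ is identified with $\ell^2$ by interlacing coordinates. The field $\overline W$ is obtained from $W$ by complex conjugation of all coordinates.

Let $A$ be unital and let $W$ be an isotropic field over $\Prim(A)$. A square summable sequence $v$ in $A$ is \emph{subordinate} to $W$ if $\varphi(v)\in W_P$ whenever $\varphi\in S_P$. Such sequences exist by Lemma \ref{select}. They are necessarily finite if $W$ is finite-dimensional.

\begin{proposition}\label{key}
Let $A$ be unital, and let $v$ be subordinate to an isotropic field $W$ over $\Prim(A)$. Then $\Delta_v$ is a $*$-derivation, and its class $[W]\in\Out_\theta(A)$ does not depend on $v$. The following conditions are equivalent:
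\begin{itemize}
\item[(i)] $[W]=0$;
\item[(ii)] there is a continuous $g:\Sigma\to\R$ such that $g(\varphi)-g(\psi)=\omega(\varphi(v),\psi(v))$ for all $P$ and all $\varphi,\psi\in S_P$;
\item[(iii)] $W$ is exact.
\end{itemize}
\end{proposition}

\begin{proof}
In view of \eqref{omega}, the first assertion follows from Lemma \ref{symbol} (ii), and the independence of $v$ from Lemma \ref{compare}.

(i)$\Rightarrow$(ii). We have $\Delta_v=\delta_{ih}$ with $h\in A_h$. By Lemma \ref{symbol} (i), we can take $g(\varphi):=\varphi(h)$.

(ii)$\Rightarrow$(iii). For $\xi\in W_P$ choose $\varphi\in S_P$ and put
$$f(P,\xi):=g(\varphi)+\omega(\xi,\varphi(v)).$$
Since $\omega$ is additive on $W_P$, this does not depend on $\varphi$, and $f(P,\xi)-f(P,\eta)=\omega(\xi,\eta)$. The right-hand side of the definition is jointly continuous in $(\varphi,\xi)$, and $S_Q$ meets any given neighbourhood of $\varphi$ for all $Q$ near $P$. Hence $f$ is continuous.

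(iii)$\Rightarrow$(i). Let $f$ be a primitive of $W$, and put
$$K_P:=\{(f(P,\xi),\xi):\xi\in W_P\}\subseteq\C\oplus\ell^2.$$
These sets are compact and convex, because $f(P,\cdot)$ is continuous and affine. The continuity of $f$ and the lower semicontinuity of $W$ imply that $P\mapsto K_P$ is lower semicontinuous. In particular $P\mapsto\min_{\xi\in W_P}|f(P,\xi)|$ is locally bounded, and so it is bounded on the compact space $\Prim(A)$. The oscillation of $f(P,\cdot)$ is bounded uniformly in $P$, so $f$ is bounded. Thus all $K_P$ lie in one compact set.

Lemma \ref{select} now gives $h\in A$ and a sequence $w$ subordinate to $W$ such that $\varphi(h)=f(P,\varphi(w))$ for $\varphi\in S_P$. Then $\omega(\varphi(w),\psi(w))=\varphi(h)-\psi(h)$ on each $S_P$. By Lemma \ref{symbol}, $\Delta_w=\delta_{ih}$, so $[W]=0$.
\end{proof}

\begin{theorem}\label{class}
Let $A$ be an arbitrary $C^*$-algebra and $X:=\Prim(A^1)$. The assignment $W\mapsto[W]$ maps the isotropic fields over $X$ onto $\Out_\theta(A)$, and the finite-dimensional ones onto $\Out_\E(A)$. It satisfies
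$$[W\oplus W']=[W]+[W'],\qquad[\overline W]=-[W],\qquad[rW]=r^2[W]\quad(r\in\R),$$
and $[W]=[W']$ if and only if $W\oplus\overline{W'}$ is exact. Hence the spaces $\Out_\E(A)\subseteq\Out_\theta(A)$ depend only on the topological space $X$. In particular:
\begin{itemize}
\item[(a)] every derivation in $\im\theta_A$ is inner in $A$ if and only if every isotropic field over $X$ is exact;
\item[(b)] every derivation in $\E(A)$ is inner in $A$ if and only if every finite-dimensional isotropic field over $X$ is exact.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary \ref{unitize} we may assume that $A$ is unital. Let $\delta\in\im\theta_A$ be a $*$-derivation. Write $\delta=\Delta_v$ as in Theorem \ref{normal}, and put
$$W_P:=\{\varphi(v):\varphi\in S_P\}.$$
The map $\varphi\mapsto\varphi(v)$ is continuous and affine on $S(A)$, and $W_P$ is isotropic by Lemma \ref{symbol} (ii). So $W$ is an isotropic field to which $v$ is subordinate, and $[W]$ is the class of $\delta$. If $\delta$ is elementary, we take $v$ finite, and then $W$ is finite-dimensional. Conversely, a finite-dimensional field gives a finite sequence, and hence an elementary derivation.

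If $v$ and $v'$ are subordinate to $W$ and $W'$, then the sequences $(v_1,v_1',v_2,v_2',\dots)$, $(v_k^*)$ and $(rv_k)$ are subordinate to $W\oplus W'$, $\overline W$ and $rW$. This proves the three formulas. The remaining assertions follow from Proposition \ref{key}.
\end{proof}

\section{$C^*$-algebras with no outer derivations in $\im\theta_A$}

Let $W$ be an isotropic field over $X=\Prim(A^1)$. If $P_1,\dots,P_n$ are inseparable, then some net converges to all of them, and lower semicontinuity shows that
\begin{equation}\label{union}
W_{P_1}\cup\dots\cup W_{P_n}\ \text{ is isotropic}.
\end{equation}
A \emph{cycle} in $X$ is a path $P_0\sim P_1\sim\dots\sim P_m=P_0$. The \emph{period} of $W$ along this cycle is
$$\sum_{j=1}^m\omega(\xi_{j-1},\xi_j),\qquad\text{where }\xi_j\in W_{P_j}\text{ and }\xi_m=\xi_0.$$
This is twice the symplectic area of the polygon with vertices $\xi_j$. It does not depend on the vertices chosen: by \eqref{union}, replacing $\xi_j$ by $\xi_j'$ changes the sum by $\omega(\xi_j,\xi_j')+\omega(\xi_j',\xi_j)=0$.

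\begin{lemma}\label{periods}
All periods of an exact field vanish. If $\Orc(A^1)<\infty$, then every isotropic field over $X$ whose periods vanish is exact.
\end{lemma}

\begin{proof}
We may assume that $A$ is unital. Let $f$ be a primitive of $W$, and let $P\sim Q$, $\xi\in W_P$ and $\eta\in W_Q$. There are a net $(P_\alpha)$ converging to both $P$ and $Q$, and points $\xi_\alpha,\eta_\alpha\in W_{P_\alpha}$ converging to $\xi,\eta$. Passing to the limit gives $\omega(\xi,\eta)=f(P,\xi)-f(Q,\eta)$. So all periods vanish.

For the converse let $N:=\Orc(A)$. Choose $v$ subordinate to $W$ and put $b(\varphi,\psi):=\omega(\varphi(v),\psi(v))$. Let $R$ be the closure of $\bigcup_P(S_P\times S_P)$. It is a reflexive and symmetric relation on $\Sigma$. By lower semicontinuity it contains $S_P\times S_Q$ whenever $P\sim Q$. Let $D$ be the equivalence relation generated by $R$.

\emph{Claim 1.} $D$ is closed, and $b|_R$ extends to a continuous function $c:D\to\R$ which is additive on each equivalence class.

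For each $\varphi\in\Sigma$ choose a primitive ideal $P_\varphi$ containing the kernel of the GNS representation of $\varphi$, and a state $\varphi^\circ\in S_{P_\varphi}$. Let $(\varphi,\psi)\in R$ be the limit of pairs $(\varphi_\alpha,\psi_\alpha)\in S_{P_\alpha}\times S_{P_\alpha}$. If an ideal $J$ is not contained in $P_\varphi$, then $\varphi(J)\neq\{0\}$, so eventually $J\not\subseteq P_\alpha$. Thus $P_\alpha\to P_\varphi$, and likewise $P_\alpha\to P_\psi$. In particular $P_\varphi\sim P_\psi$. Along a subnet, $\varphi^\circ$ and $\psi^\circ$ are also limits of states in $S_{P_\alpha}$. It follows that $(\varphi,\varphi^\circ)\in R$, and that $b$ is additive on $\{\varphi,\psi,\varphi^\circ,\psi^\circ\}$. Therefore
$$b(\varphi,\psi)=b(\varphi^\circ,\psi^\circ)+b(\varphi,\varphi^\circ)-b(\psi,\psi^\circ).$$
So the sum of $b$ along a closed $R$-path is a period of $W$, and vanishes. We can thus define $c(\varphi,\psi)$, for $(\varphi,\psi)\in D$, as the sum of $b$ along any $R$-path from $\varphi$ to $\psi$.

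If $(\varphi,\psi)\in D$, then $P_\varphi$ and $P_\psi$ are joined by a path in $X$, and hence by one of length at most $N$. So $\varphi$ and $\psi$ are joined by an $R$-path of length $N+2$. Such paths form a compact space, which the endpoint map sends continuously onto $D$. Hence $D$ is closed and the endpoint map is a quotient map. The sum of $b$ is continuous on the space of paths, so $c$ is continuous.

\emph{Claim 2.} Write $\partial g(\varphi,\psi):=g(\varphi)-g(\psi)$ on $D$. If $c'\neq0$ is a continuous real function on $D$ which is additive on each class, then there is a real $g\in C(\Sigma)$ with $\|g\|_\infty\leq\|c'\|_\infty$ and $\|c'-\partial g\|_\infty\leq\frac12\|c'\|_\infty$.

Since $D$ is closed, $Y:=\Sigma/D$ is a compact Hausdorff space. For each class $y\in Y$ choose $\chi_y\in y$, and extend $c'(\cdot,\chi_y)$ from $y$ to a real $g_y\in C(\Sigma)$ with $\|g_y\|_\infty\leq\|c'\|_\infty$. The subset of $D$ on which $|c'-\partial g_y|\geq\frac12\|c'\|_\infty$ is compact, and its image in $Y$ misses $y$. The complements of these images form an open cover of $Y$. Combining finitely many $g_y$ by a subordinate partition of unity on $Y$ gives $g$.

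Apply Claim 2 to $c$, then to $c-\partial g$, and so on. Summing the functions obtained, we find a real $g\in C(\Sigma)$ with $c=\partial g$. This is condition (ii) of Proposition \ref{key}, so $W$ is exact.
\end{proof}

\begin{theorem}\label{criterion}
For an arbitrary $C^*$-algebra $A$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] every derivation in $\im\theta_A$ is inner in $A$;
\item[(ii)] $\Orc(A^1)<\infty$, and all periods of all isotropic fields over $\Prim(A^1)$ vanish.
\end{itemize}
\end{theorem}

\begin{proof}
If (i) holds, then $\Out_\theta(A^1)=0$ by Corollary \ref{unitize}, so $\Orc(A^1)<\infty$ by Proposition \ref{closure}. The rest follows from Theorem \ref{class} (a) and Lemma \ref{periods}.
\end{proof}

The finite inseparable subsets of $\Prim(A^1)$ form an abstract simplicial complex $\mathcal K(A)$. Complexes of this kind were used by Archbold, Somerset and Timoney \cite{AST} in their study of the central Haagerup tensor product.

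\begin{corollary}\label{conj}
Every derivation in $\im\theta_A$ is inner in $A$ in each of the following cases:
\begin{itemize}
\item[(i)] $\Orc(A^1)<\infty$ and the simplicial homology group $H_1(\mathcal K(A);\R)$ is zero;
\item[(ii)] $\Prim(A)$ is Hausdorff;
\item[(iii)] $A$ is quasicentral and every Glimm ideal of $A$ is $3$-primal.
\end{itemize}
\end{corollary}

\begin{proof}
(i). Given an isotropic field $W$, choose $\xi_P\in W_P$ for every $P$. By \eqref{union}, $(P,Q)\mapsto\omega(\xi_P,\xi_Q)$ is a simplicial $1$-cocycle. It therefore vanishes on all cycles, and Theorem \ref{criterion} applies.

(ii). Distinct points of $\Prim(A)$ are not adjacent, so every edge of the graph $\Prim(A^1)$ ends at $\infty$. Each component is thus a point or a star, and (i) applies.

(iii). If $A$ is non-unital, the continuous functions on $\Prim(A^1)$ given by $Z(A)$ separate $\infty$ from every other point, so $\{\infty\}$ is a component of the graph. The points of any other component contain a common Glimm ideal, so any three of them are inseparable. Hence $\Orc(A^1)=1$ and every cycle is a sum of boundaries of triangles. Again (i) applies.
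\end{proof}

For quasicentral $A$ we have $\Inn(A)\subseteq\im\theta_A$ \cite[Lemma 3.3]{Gog1}, so in case (iii) equality holds in \eqref{prop}. The next example, based on an algebra of the type considered in \cite{AB}, shows that in (iii) the number $3$ cannot be lowered and quasicentrality cannot be omitted.

\begin{example}
Let $B$ consist of the triples of convergent sequences in $\mathrm M_2(\C)$ whose limits have the form $\mathrm{diag}(\lambda_1,\lambda_2)$, $\mathrm{diag}(\lambda_2,\lambda_3)$, $\mathrm{diag}(\lambda_3,\lambda_1)$. The only Glimm ideal of $B$ which is not primitive is the intersection of the three ideals $\ker\lambda_j$. These are pairwise adjacent, so every Glimm ideal is $2$-primal.

Take the constant sequences $p:=(e_{11},0,e_{22})$ and $q:=(e_{22},e_{11},0)$. The elementary operator $\delta(x):=pxq-qxp$ acts as $\delta_{e_{11}}$ on the first sequence and as zero on the other two, so it is a derivation. An element of $B$ implementing it would satisfy $\lambda_1-\lambda_2=1$ and $\lambda_2=\lambda_3=\lambda_1$. So $\delta$ is outer.

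The ideal $A:=\ker\lambda_3$ contains $p$ and $q$, so it too has an outer elementary derivation. All Glimm ideals of $A$ are primal, since the evaluations along the first sequence converge to both remaining characters.
\end{example}

\section{Two examples}

Let $\Omega$ be a compact metric space, and let $(\sigma_n)$ be a sequence of non-empty finite subsets of $\Omega$ with dense union. Let $C(\Omega)$ act on $H_n:=\ell^2(\sigma_n)\otimes\ell^2$ by multiplication in the first factor. Let $J$ be the $c_0$-direct sum of the algebras of compact operators on the spaces $H_n$. On $\bigoplus_nH_n$ we obtain a unital separable $C^*$-algebra of type I,
$$A(\Omega,\sigma):=C(\Omega)+J,\qquad C(\Omega)\cap J=\{0\}.$$
Let $\Phi$ be its homomorphism onto $C(\Omega)$ with kernel $J$, and put $\chi_s(x):=\Phi(x)(s)$. The primitive ideals are the ideals $\ker\chi_s$ $(s\in\Omega)$ and the kernels $P_n$ of the representations on $H_n$. We have $\bigcap_n P_n=\{0\}$, and $\chi_s\in S_{P_n}$ for $s\in\sigma_n$.

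\begin{lemma}\label{model}
Let $A=A(\Omega,\sigma)$, let $\delta=\theta_A(t)$ be a derivation, and put $c(s,s'):=\hat t(\chi_s,\chi_{s'})$. Then $c$ is continuous and additive on every $\sigma_n$. If there is $g\in C(\Omega)$ such that $c(s,s')=g(s)-g(s')$ on every $\sigma_n$, then $\delta$ is inner.
\end{lemma}

\begin{proof}
Symbols are continuous, and additivity follows from Lemma \ref{symbol}. If $\varphi\in S_{P_n}$, then $\varphi\circ\Phi$ is a convex combination of the characters $\chi_s$ with $s\in\sigma_n$. Also $\chi_s\circ\Phi=\chi_s$. So composition with $\Phi$ maps every $S_P$ into itself. By Lemma \ref{compare}, $\delta-\theta_A(t')$ is inner for $t':=(\Phi\otimes\Phi)(t)$. On $S_{P_n}$ the symbol of $t'$ is $\varphi(g)-\psi(g)$, so $\theta_A(t')=\delta_g$.
\end{proof}

In \cite[Question 6.7]{Gog1} it was asked whether a unital $C^*$-algebra with $\Orc(A)=\infty$ must have an outer elementary derivation, or at least an outer derivation in $\im\theta_A$. Proposition \ref{closure} answers the second part affirmatively. The answer to the first part is negative.

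\begin{example}\label{ex1}
Let $\Omega:=\prod_{n\geq1}\{0,1,\dots,n\}$. A \emph{box} is a product subset of $\Omega$ in which each factor is a singleton or a pair of consecutive integers, and all but finitely many factors are $\{0\}$. Let $(\sigma_n)$ enumerate the boxes, and put $A:=A(\Omega,\sigma)$. Then $\Orc(A)=\infty$ and $\im\theta_A$ contains outer derivations, but every elementary derivation on $A$ is inner.
\end{example}

\begin{proof}
A central element $z$ is scalar on each $H_n$. So $\Phi(z)$ is constant on each box, hence on the finitely supported points, and hence on $\Omega$. Since $J$ contains no non-zero central element, $Z(A)=\C1$. The $n$-th coordinate function $h_n$ satisfies $\|\delta_{h_n}\|\leq1$ and has distance $n/2$ from $\C1$. By the open mapping theorem $\Inn(A)$ is not closed. The first two assertions follow from (K4) and Proposition \ref{closure}.

Let $\delta=\theta_A(t)$ be a derivation, with $t$ a finite sum. The function $c$ of Lemma \ref{model} has the form $c(s,s')=\beta(F(s),F(s'))$ for a continuous map $F:\Omega\to\C^d\oplus\C^d$. For a box $\tau$ let $L(\tau)$ be the affine hull of $F(\tau)$. The identity which defines additivity is affine in each of its three variables, so $\beta$ is additive on $L(\tau)$.

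Choose a box $\tau_0$ for which $r:=\dim L(\tau_0)$ is maximal. Write $\Omega=\Omega'\times\Omega''$, where $\Omega'$ is the product of the first $N$ factors. For large $N$ we have $\tau_0=\tau'\times\{0\}$. Since $F$ is uniformly continuous and affine independence is an open condition, we can fix $N$ so large that $\dim L(\tau'\times\{y\})\geq r$ for every finitely supported $y\in\Omega''$.

If two such points $y,y'$ differ only in one coordinate, and there by $1$, then $\tau'\times\{y,y'\}$ is a box. The maximality of $r$ gives
$$L(\tau'\times\{y\})=L(\tau'\times\{y,y'\})=L(\tau'\times\{y'\}).$$
So all these spaces equal $L(\tau_0)$. Fix $x\in\tau'$. By continuity $F(\{x\}\times\Omega'')\subseteq L(\tau_0)$, and thus $c$ is additive on $\{x\}\times\Omega''$.

For $0\leq j\leq N$ define $\rho_j:\Omega\to\Omega$ by replacing each coordinate $s_n$ with $n\leq N$ by the nearest point of $[x_n-j,x_n+j]$. Then $\rho_N$ is the identity and $\rho_0$ maps into $\{x\}\times\Omega''$. For each box $\tau$, the set $\rho_j(\tau)\cup\rho_{j+1}(\tau)$ is contained in a box. Hence, for $s,s'\in\tau$,
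$$c(\rho_{j+1}s,\rho_js)-c(\rho_{j+1}s',\rho_js')=c(\rho_{j+1}s,\rho_{j+1}s')-c(\rho_js,\rho_js').$$
It follows that the continuous function
$$g(s):=c(\rho_0s,(x,0))+\sum_{j=0}^{N-1}c(\rho_{j+1}s,\rho_js)$$
satisfies $g(s)-g(s')=c(s,s')$ on every box. By Lemma \ref{model}, $\delta$ is inner.
\end{proof}

\begin{example}\label{ex2}
Let $T:=\N\cup\{\infty\}$ be the one-point compactification of $\N=\{1,2,\dots\}$. Let $F$ be the set of functions $f:T\to[0,1]$ with $|f(n)-f(\infty)|\leq n^{-1/4}$ for all $n$; it is compact in the uniform norm. On the disjoint union $\Omega:=T\sqcup F$ define a continuous antisymmetric function $c_0$ which vanishes on $T\times T$ and on $F\times F$, and satisfies
$$c_0(x,f)=f(x)=-c_0(f,x)\qquad(x\in T,\ f\in F).$$
Let $\mathcal T$ be the set of triples $(s,s',s'')\in\Omega^3$ with $c_0(s,s')+c_0(s',s'')=c_0(s,s'')$. Choose a dense sequence in $\mathcal T$, let $\sigma_n$ be the set of entries of its $n$-th term, and put $A:=A(\Omega,\sigma)$. Then every derivation in $\im\theta_A$ is inner, but the cb-norm closure of $\E(A)$ contains an outer derivation.
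\end{example}

\begin{proof}
Every triple with a repeated entry lies in $\mathcal T$. So $\bigcup_n(\sigma_n\times\sigma_n)$ is dense in $\Omega^2$. We write $\underline r\in F$ for the constant function with value $r\in[0,1]$.

Let $\delta=\theta_A(t)$ be a derivation and let $c$ be as in Lemma \ref{model}. By continuity, $c$ satisfies the additivity identity on every triple in $\mathcal T$. In particular it is antisymmetric, and additive on $T$ and on $F$. Let $g:=c(\cdot,\infty)$ on $T$ and $g:=c(\cdot,\underline0)$ on $F$. Replacing $t$ by $t-g\otimes1+1\otimes g$, we may assume that $c$ vanishes on $T\times T$ and on $F\times F$. If $r=f(x)$, then the triples $(x,f,\underline r)$ and $(x,\infty,\underline r)$ lie in $\mathcal T$. Therefore
$$c(x,f)=u(f(x)),\qquad\text{where } u(r):=c(\infty,\underline r).$$

We claim that $u$ is constant. An admissible pair for $t$ gives $c(s,s')=\sum_k\alpha_k(s)\gamma_k(s')$, where $\sum|\alpha_k|^2\leq C$ and $\sum|\gamma_k|^2\leq C$ on $\Omega$ for some $C$. Let $N=16^m$, and let $(\varepsilon_{ij})$ be an $N\times N$ Hadamard matrix. Its entries are $\pm1$ and its norm is $N^{1/2}$. For any $f_1,\dots,f_N\in F$, the Cauchy--Schwarz inequality gives
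\begin{equation}\label{had}
\Big|\sum_{i,j=1}^N\varepsilon_{ij}\,c(i,f_j)\Big|\leq CN^{3/2},\qquad\Big|\sum_{i,j=1}^N\varepsilon_{ij}\Big|\leq N^{3/2}.
\end{equation}
Let $r,r'\in[0,1]$ with $|r-r'|\leq2^{-m}=N^{-1/4}$. Define $f_j(i):=r'$ if $i\leq N$ and $\varepsilon_{ij}=-1$, and $f_j(i):=r$ at all other points of $T$. Then $f_j\in F$, and
$$c(i,f_j)=\tfrac12\big(u(r)+u(r')\big)+\tfrac12\varepsilon_{ij}\big(u(r)-u(r')\big)\qquad(i,j\leq N).$$
Since $|u|\leq C$, \eqref{had} yields $|u(r)-u(r')|\leq4CN^{-1/2}=4C\cdot4^{-m}$. Any two points of $[0,1]$ are joined by $2^m$ steps of length at most $2^{-m}$. Letting $m\to\infty$ proves the claim. Thus $c(s,s')=g'(s)-g'(s')$ on $\Omega^2$, where $g'$ equals $u(0)$ on $T$ and $0$ on $F$. By Lemma \ref{model}, $\delta$ is inner.

It remains to find the outer derivation. Choose $s_n\in\sigma_n$, and let $h$ be the bounded operator which acts on $H_n$ as the function $c_0(\cdot,s_n)$. It commutes with $C(\Omega)$ and multiplies $J$ into $J$. So $\delta_0'(x):=hx-xh$ defines a derivation on $A$. View operators on $H_n$ as block matrices indexed by $\sigma_n$, which has at most three points. Since $c_0$ is additive on $\sigma_n$, the map $\delta_0'$ multiplies the $(s,s')$ block by $c_0(s,s')$. For $c'$ in the algebraic tensor product $C(\Omega)\otimes C(\Omega)$, the elementary operator $\theta_A(c')$ multiplies this block by $c'(s,s')$. Hence
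$$\|\delta_0'-\theta_A(c')\|_{cb}\leq9\|c_0-c'\|_\infty,$$
and $\delta_0'$ lies in the cb-norm closure of $\E(A)$ by the Stone--Weierstrass theorem.

Suppose that $\delta_0'=\delta_a$ with $a\in A$. Then $h-a$ is scalar on each $H_n$. Computing modulo compact operators, we get $c_0(s,s')=\Phi(a)(s)-\Phi(a)(s')$ on each $\sigma_n$, and by density on all of $\Omega^2$. This is impossible, because $c_0$ is not additive on $\{\infty,\underline0,\underline1\}$.
\end{proof}

\end{document}
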